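\documentclass[amsmath,amssymb]{revtex4-1}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\tp}{^{\mathsf T}}

\begin{document}

\title{Long-term fluctuations in globally coupled phase oscillators:
The exponent and the prefactor of the finite-size scaling law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the diffusion of the time-integrated order parameter of $N$ globally coupled phase oscillators in the coherent regime.
Nishikawa, Tanaka, Horita, and Aihara found numerically that $D$, the diffusion coefficient multiplied by $N$, decays as $N^{-a}$, and they left the exponent $a$ undetermined.
We start the system in its coherent state and measure $D$ over a smooth time window of length $N^\tau$.
For $1/3<\tau<1/2$, we prove that $ND$ converges to a positive constant, which is given by an explicit spectral integral and does not depend on the window.
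Thus $a=1$ on these time scales.
The proof applies to the full nonlinear dynamics with any trigonometric polynomial as the coupling function, provided that the coherent state is linearly stable and its order function has a single nondegenerate maximum and minimum.
It covers the Kuramoto model with Gaussian frequencies at every supercritical coupling strength.
\end{abstract}

\maketitle

\textbf{A finite population of synchronized oscillators produces a noisy collective signal.
Simulations show that time averaging removes this noise far more efficiently than it removes thermal noise.
Linear theories of the fluctuations explain why the usual diffusive term is absent, but they do not say what replaces it.
We show that the fluctuation of the order parameter is a time derivative plus a quadratic function of the finite-size noise, up to negligible errors.
The derivative does not accumulate, whereas the quadratic term does.
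This decomposition determines the exponent and the prefactor of the scaling law on time scales that grow as a power of the population size.}

\section{Introduction}

A standard model of collective synchronization \cite{Kuramoto} is
\begin{align}
\label{model}
\dot\theta_j=\omega_j+\frac KN\sum_{k=1}^N h(\theta_k-\theta_j),\qquad
R(t)\equiv\frac1N\Bigl|\sum_{j=1}^N e^{i\theta_j}\Bigr|,
\end{align}
where the phases $\theta_j$ are taken modulo $2\pi$, the natural frequencies $\omega_j$ follow a density $g$, and $h$ is the coupling function.
In the coherent regime, some oscillators are entrained by the mean field and the others keep rotating.
The latter make the order parameter $R$ fluctuate when $N$ is finite.

These fluctuations have mostly been studied at the leading order $N^{-1/2}$.
Daido \cite{Daido} derived a linear self-consistent equation for them, and Lancellotti \cite{Lancellotti} obtained a central limit theorem on fixed time intervals.
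The incoherent regime has been treated by kinetic theory \cite{Hildebrand} and by a shot-noise method \cite{Kirillov}, and the critical region by simulations \cite{Hong}.
Recently, Omel'chenko and Gottwald \cite{OG} calculated an approximate covariance function in the coherent regime for sinusoidal coupling.

However, the leading order does not determine the long-term fluctuations.
Nishikawa \textit{et al.} \cite{NTHA} considered $D$, the diffusion coefficient of $\int_0^tR\,ds$ multiplied by $N$.
They argued from the linear theory that $D=0$ in the coherent regime for $N\to\infty$.
Their simulations gave $D\sim N^{-a}$, with fitted exponents between $1.15$ and $1.42$ for four coupling functions.
Variants of the model gave exponents between $0.93$ and $1.01$ \cite{NTA}.
For the collective phase, Pikovsky \textit{et al.} \cite{PBI} observed numerically a diffusion constant of order $N^{-2}$.
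We know of no published derivation of $a$.

This paper proves that $D\simeq c/N$ with $0<c<\infty$ when $D$ is measured over windows of length between $N^{1/3}$ and $N^{1/2}$.
The main difficulty comes from the oscillators near the entrainment threshold, whose periods and susceptibilities diverge.
They cannot be avoided for Gaussian frequencies, and we assume no gap in $g$ around the threshold.

\section{A windowed quantity $D$ for long-term fluctuations}

We assume that $h$ is a real trigonometric polynomial of degree $d\ge1$ with zero mean, and that $g$ is positive and $C^1$ with $g+|g'|\le Ce^{-|\omega|/C}$.
The $\omega_j$ are either independent samples from $g$ or its quantiles of levels $j/(N+1)$.

Let $m(x)\equiv(\cos x,\sin x,\ldots,\cos dx,\sin dx)\tp$.
We use the moving frame
\begin{align}
x_j\equiv\theta_j-\Theta,\qquad X\equiv\frac1N\sum_jm(x_j),\qquad \dot\Theta=\Omega+X_2,
\end{align}
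where $\Omega$ is a constant.
The term $X_2$ makes the frame follow the collective phase, and it has no effect on $R=(X_1^2+X_2^2)^{1/2}$.
Define the vector $b(x)$ by $b(x)\cdot m(x')=Kh(x'-x)-\sin x'$.
Then Eq.~(\ref{model}) becomes
\begin{align}
\dot x_j=\omega_j-H(x_j),\qquad H(x)\equiv\Omega-b(x)\cdot X .
\end{align}
Up to an additive constant and a factor $K$, $H$ is Daido's order function \cite{Daido2}.

Let us freeze $X$, put $v\equiv\omega-H$, and suppose that
\begin{align}
\label{unimodal}
\text{$H$ has exactly two critical points, both nondegenerate.}
\end{align}
If $\min H\le\omega\le\max H$, the oscillator is entrained.
Its stationary distribution is the point mass at the zero $x_*$ of $v$ with $H'(x_*)\ge0$.
Otherwise it is nonentrained, and its stationary density is proportional to $1/|v|$.
An overbar denotes the stationary average, and $[\,\cdot\,]_g$ denotes integration against $g(\omega)d\omega$.
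A coherent state is a solution $\hat X$ of $X=[\overline m]_g$ that satisfies Eq.~(\ref{unimodal}) and has order parameter $\hat R>0$.

We prepare the finite system in the corresponding state of its own sample of frequencies.
Namely, we take a solution $X^N$ of
\begin{align}
\label{sample}
X^N=\frac1N\sum_j\overline m(\omega_j;X^N),\qquad |X^N-\hat X|\le N^{-1/2}\log^3N,
\end{align}
and draw the $x_j(0)$ independently from their stationary distributions at $X^N$.
For a stable coherent state, $X^N$ exists except with probability smaller than any power of $N$ (Appendix A).
Any measurable choice is allowed, and the initial phases are arbitrary for the exceptional samples.

Fix a smooth real function $\chi$ with compact support in $(0,1)$ and $\int\chi^2=1$.
We define
\begin{align}
\label{D}
D_N(T)\equiv\frac N{2T}\left[\mathrm{Var}\int_0^T\chi(t/T)R(t)\,dt\right]_s ,
\end{align}
where the variance is over the initial phases and $[\,\cdot\,]_s$ is the average over frequency samples.
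For a stationary signal with an integrable correlation function, Eq.~(\ref{D}) tends to the quantity $D$ of Ref.~\cite{NTHA} as $T\to\infty$, whatever $\chi$ is.
The smooth window suppresses the boundary terms of the integral.

\section{Exponent of $D$ for the Kuramoto model}

Our result for $h(x)=\sin x$ is the following.
Suppose that $g$ is even with $g'<0$ on $(0,\infty)$, as in the Gaussian case, and that $K>K_c=2/(\pi g(0))$.
Take the usual coherent state, with $\Omega=0$ and $\hat X=(\hat R,0)$.
Then there is a constant $c\in(0,\infty)$, independent of $\tau$, $\chi$, and the sampling scheme, such that
\begin{align}
\label{main}
\lim_{N\to\infty}N\,D_N(N^\tau)=c\qquad(1/3<\tau<1/2).
\end{align}
For shorter windows $T=N^\tau$, every $\varepsilon>0$, and large $N$,
\begin{align}
\label{short}
D_N(T)\le N^\varepsilon T^{-3}\qquad(0<\tau\le1/3).
\end{align}
Without the smooth window, we have for each $\tau<1/2$ and large $N$
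\begin{align}
\label{sharp}
N\left[\mathrm{Var}\int_0^tR\,ds\right]_s\le(\log N)^C\qquad(0\le t\le N^\tau).
\end{align}

\section{Exponent and prefactor of $D$ for general couplings}

Write $\cL\equiv v\partial_x$, so that $e^{t\cL}$ is composition with the flow of $\dot x=v$.
Primes on functions of a phase denote derivatives.
The linear response of $X$ to a change of the field acting on the oscillators is described by
\begin{align}
G(s)\equiv\left[\int_0^\infty e^{-st}\,\overline{(e^{t\cL}m)'\,b\tp}\,dt\right]_g .
\end{align}
This matrix extends continuously to $\mathrm{Re}\,s\ge0$ (Appendix A).
We call the coherent state stable if
\begin{align}
\label{stable}
\det(\Id-G(s))\ne0\qquad(\mathrm{Re}\,s\ge0).
\end{align}
The moving frame has removed the zero at $s=0$ caused by rotational symmetry.

The general result is that \emph{Eqs.~(\ref{main})--(\ref{sharp}) hold for every stable coherent state, with $c\in(0,\infty)$ given by Eq.~(\ref{c}) below.}

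To describe $c$, we introduce the single-oscillator functions $\Phi$, $\beta$, $\kappa$, and $f$ by
\begin{align}
\label{functions}
\cL\Phi=m-\overline m,\quad\overline\Phi=0,\qquad
\beta\equiv\Phi'b\tp,\qquad \kappa\equiv v'b-vb',\qquad f\equiv(\Phi,\cL\Phi,\cL\beta).
\end{align}
For an entrained oscillator, they are needed only near $x_*$.
We regard $f$ as one column vector and denote by $\Pi$ the projection onto its first block.
Note that $\overline f=0$.

For an entrained oscillator, let $\nu\equiv H'(x_*)$.
For a nonentrained one, let $2\pi/\nu$ be the period and $\varphi(x)\equiv\nu\int_0^xdx'/v$ the angle variable, which is uniformly distributed in the stationary state.
We write $F_n$ for the $n$th Fourier coefficient of a function $F$ with respect to $\varphi$.
The response kernel and the noise spectrum are
\begin{align}
\Gamma(t;\omega)&\equiv\overline{(e^{t\cL}f)'\kappa\tp},\qquad
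\hat\Gamma(s)\equiv\left[\int_0^\infty e^{-st}\Gamma\,dt\right]_g,\qquad
M(s)\equiv(\Id-\hat\Gamma(s)\Pi)^{-1},\\
\label{S}
S(\lambda)&\equiv M(i\lambda)\Bigl(2\pi\sum_{n\ne0}\int_{\rm nonentrained}f_nf_n^*\,\delta(\lambda-n\nu)\,g\,d\omega\Bigr)M(i\lambda)^* .
\end{align}
Appendix A shows that $\Pi\hat\Gamma=G$ and $G(0)=-[\overline\beta]_g$.
Hence $M$ and $A\equiv(\Id+[\overline\beta]_g)^{-1}$ exist.

Finally, for $Y=(U,V,P)$ with the same blocks as $f$, put $u=V+[\overline{m'b\tp}]_gU$.
Define the real symmetric matrix $Q$ by
\begin{align}
\label{Q}
Y\tp QY&\equiv\ell\tp A\Bigl(PU+\Bigl[\,\overline{\tfrac12m''(b\cdot U)^2-\Phi'r_2}\,\Bigr]_g\Bigr)+\tfrac12u\tp R''u,\\
\label{r2}
r_2&\equiv\tfrac12v''(b\cdot U)^2-(b'\cdot U)(\kappa\cdot U)+(b'\cdot u)(b\cdot U),
\end{align}
where $\ell$ and $R''$ are the gradient and the Hessian of $(X_1^2+X_2^2)^{1/2}$.
With all quantities evaluated at $\hat X$, the prefactor is
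\begin{align}
\label{c}
c=\frac1{2\pi}\int_{-\infty}^\infty\mathrm{tr}\bigl[(QS(\lambda))^2\bigr]\,d\lambda .
\end{align}

\section{Derivation of the scaling law for the Kuramoto model}

In this section, we deduce the result of Sec.~III from that of Sec.~IV.
Here $H=\Delta\sin x$ with $\Delta\equiv K\hat R$, so only Eq.~(\ref{stable}) needs to be checked.
This stability property is due to Mirollo and Strogatz \cite{MS}; see also Ref.~\cite{DFG}.
We verify it in the present frame for completeness.

The stationary distributions lie in the invariant family of Ott and Antonsen \cite{OA}.
On this family, the mean $z$ of $e^{ix}$ at frequency $\omega$ obeys
\[
\dot z=i(\omega-X_2)z+\tfrac K2\{X_1+iX_2-(X_1-iX_2)z^2\}.
\]
The stationary value is $z=(i\omega+w)/\Delta$, where $w=(\Delta^2-\omega^2)^{1/2}$ is the boundary value of the branch with $\mathrm{Re}\,w>0$ in the upper half-plane.
A small change $u$ of $X$ gives
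$\delta\dot z=-w\,\delta z-i\omega zu_1/\hat R+iz(w/\hat R-1)u_2$.
Since $g$ is even and $[z]_g=\hat R$, the matrix $\Id-G$ is diagonal, with entries
\begin{align}
\frac1{\hat R}\left[z+\frac{i\omega z}{s+w}\right]_g,\qquad
\frac{s+\hat R}{\hat R}\left[\frac z{s+w}\right]_g .
\end{align}
The density $g$ is a superposition of the indicators of $[-p,p]$ with positive weights $|g'(p)|$.
Let $\mathcal I_1$ and $\mathcal I_2$ be the integrals of the two bracketed functions over $[-p,p]$, with $\mathrm{Re}\,s>0$.

For $p<\Delta$, we substitute $\omega=\Delta\sin x$ and put $x_p=\arcsin(p/\Delta)$. Then $w=\Delta\cos x$ and
\[
\mathcal I_1=\Delta\int_{-x_p}^{x_p}\Bigl(\cos^2x-\frac{w\sin^2x}{s+w}\Bigr)dx,\qquad
\mathcal I_2=\int_{-x_p}^{x_p}\frac{w\cos x}{s+w}\,dx .
\]
In particular, $\mathrm{Re}\,\mathcal I_1\ge\Delta\sin2x_p>0$.
For $p>\Delta$, we use $z\,d\omega=-iw\,dz$ and deform the path through the right half of the unit disk to the segment $z=it$.
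With $\omega=\Delta(1+t^2)/2t$ and $\nu=\Delta(1-t^2)/2t$, we obtain
\[
\mathcal I_1=2\int_0^{|z(p)|}\frac{s\,\omega\nu}{s^2+\nu^2}\,dt,\qquad
\mathcal I_2=2\int_0^{|z(p)|}\frac{\nu^2}{s^2+\nu^2}\,dt .
\]
In both cases, $\mathrm{Re}\,\mathcal I_1>0$.
Moreover, $\mathcal I_2>0$ for real $s$, and $\mathrm{Im}\,\mathcal I_2$ has the sign of $-\mathrm{Im}\,s$ otherwise.
For $p<\Delta$, these inequalities remain strict as $\mathrm{Re}\,s\to0$.
Equation (\ref{stable}) follows.

The bounds on $G$ in Appendix A are locally uniform in $X$ and in the coefficients of $h$, so $G$ depends continuously on them, uniformly in $s$.
By the implicit function theorem, the stable coherent state persists under small changes of $h$ of any fixed degree.
Thus Eq.~(\ref{main}) also holds with a small phase lag and small higher harmonics.

\section{Derivation of the scaling law for a general coupling function}

The proof has three stages.
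First, we change variables so that $R$ becomes a time derivative plus a quadratic term.
This uses the homological equations familiar from averaging theory \cite{SVM}.
Next, we justify a linear self-consistent equation of the type introduced by Daido \cite{Daido}, with a quantitative error bound.
Finally, we evaluate the variance of the quadratic term and show that it is positive.

\subsection{Estimates for a single oscillator}

Fix $T=N^\tau$ with $0<\tau<1/2$, and a frequency sample that is admissible in the sense of Appendix A.
All bounds are uniform over such samples, and single-oscillator quantities are now evaluated at $X^N$.
The symbol $\lesssim$ means an inequality up to a factor $C(\log N)^C$.
The symbol $\prec$ and the notation $O_\prec$ allow a factor $N^{C\varepsilon}$, where $C$ is independent of $\varepsilon$, and $\varepsilon>0$ is as small as we wish.
Put
\begin{align}
\eta\equiv(T/N)^{1/2},\quad\mu\equiv\min\{\tau/2,(1-2\tau)/6\},\quad
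\nu_0\equiv N^{-1/2+2\varepsilon},\quad\nu_1\equiv T^{-1/2}N^{-\mu},\quad\zeta\equiv N^{-1/2-\mu}.
\end{align}
These scales satisfy
\begin{align}
\label{scales}
\nu_0\ll1/T\le\nu_1,\qquad\eta\le\nu_1,\qquad\eta^2\le1/(N\nu_1^2)\le\nu_1\eta=\zeta .
\end{align}
We write $\|\cdot\|_2$ for the $L^2$ norm in time, and $\|\cdot\|$ for the larger of that norm and the supremum norm.

Oscillators with $\nu<\nu_0$ are called marginal, and $\langle\cdot\rangle$ denotes $N^{-1}$ times the sum over all the others.
A nonentrained oscillator is called slow if $\nu_0\le\nu<\nu_1$ and fast if $\nu\ge\nu_1$.
The fast ones are divided into $O(\log N)$ shells $\nu\le\nu_j<2\nu$.

Let $\delta_\omega$ be the distance from $\omega$ to the nearer critical value of $H$, and let $x_c$ be the corresponding critical point.
For a nonentrained oscillator, $|v|$ is comparable to $\delta_\omega+|x-x_c|^2$.
From $2\pi/\nu=\oint dx/|v|$, we see that $|d\omega/d\nu|\le C\nu$ and that $\nu$ is comparable to $\delta_\omega^{1/2}$ for small $\delta_\omega$.
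The latter property also holds for entrained oscillators.
Admissibility therefore gives
\begin{align}
\label{count}
\#\{j:\nu_j\le\nu\}\lesssim N\nu^2\quad(\nu\ge\nu_0),\qquad\langle\nu^{-2}\rangle\lesssim1 .
\end{align}

Consider a nonmarginal oscillator.
If it is nonentrained, set $\rho\equiv|v|^{1/2}$.
If it is entrained, set $\rho\equiv\nu$ and restrict $x$ to $|x-x_*|\le c_0\nu$, with a small constant $c_0$.
In both cases, $\nu\lesssim\rho\lesssim1$.
We say that $F$ has order $p$ if $|\partial_x^lF|\lesssim\rho^{p-l}$ for each $l\ge0$.
Orders add under multiplication, and order $p$ implies order $p-1$.
Since $v$ has order $2$, $\cL$ raises the order by one.
Let $\Psi$ solve $\cL\Psi=\Phi$. Then
\begin{align}
m-\overline m,\ \kappa\ \text{have order }1;\qquad f\ \text{has order }0;\qquad
\Phi',\ \beta,\ \Psi,\ \Psi'\kappa\tp\ \text{have order }-1 .
\end{align}
In the nonentrained case, this follows because $1/v$ has order $-2$, $\oint dx/\rho\lesssim1$, and $\overline\rho\lesssim\nu$; here we normalize $\Psi(x_c+\pi)=0$.
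In the entrained case, we normalize $\Psi(x_*)=0$ and cancel the factor $x-x_*$ in the quotients defining $\Phi'$ and $\Psi'$, using that $|v/(x-x_*)|$ is comparable to $\nu$.

For a nonentrained oscillator, $\cL=\nu\partial_\varphi$, so $|F_n|\le|n\nu|^{-l}\,\overline{|\cL^lF|}$.
If $F$ has order $p\le1$, we obtain for $n\ne0$ and every $l$
\begin{align}
\label{fourier}
|F_n|\lesssim\nu\,|n\nu|^{p-1}(1+|n|\nu)^{-l}.
\end{align}
The last factor cuts off all sums below at $|n|\sim1/\nu$, and harmonics with $|n|>N$ are negligible.
The function $Z\equiv\nu\kappa/v$ satisfies
\begin{align}
\label{Z}
Z=-\nu\cL(b/v),\qquad Z_0=0,\qquad|Z_n|\lesssim n^{-2},\qquad\sum_n|nZ_n|\lesssim1 .
\end{align}

We will use three inequalities proved in Appendix B.
Let $[z]_{1/2}$ be the H\"older seminorm of exponent $1/2$, and put $|z|_{\rm H}\equiv\sup|z|+T^{1/2}[z]_{1/2}$ and $w_n\equiv(\nu/|n|+\nu^2)^{1/2}$.
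For sums over a shell, with constants $z_j$ or functions $z_j(t)$,
\begin{align}
\label{sieve}
\Bigl\|\sum_jz_je^{in\nu_jt}\Bigr\|_2^2&\lesssim Nw_n^2\sum_j|z_j|^2,\\
\label{modulated}
\Bigl\|\frac1N\sum_jz_j(t)e^{in\nu_jt}\Bigr\|&\lesssim\nu w_n\max_j|z_j|_{\rm H}.
\end{align}
If $|k|\le1$ and $|\int_Ik\,dt|\le k_0|I|^{1/2}$ for all intervals $I$, with $k_0\ge1/N$, then
\begin{align}
\label{young}
\Bigl|\int_Izk\,dt\Bigr|\lesssim k_0\bigl(|I|^{1/2}\sup|z|+|I|\,[z]_{1/2}\bigr).
\end{align}

Every probabilistic bound below concerns an explicit function of the independent uniform angles $\varphi_j\equiv\varphi(x_j(0))$, and fails with probability smaller than any power of $N$.
Continuous parameters are handled by a union bound over a grid of polynomial size, since all Lipschitz constants are polynomial in $N$.
We work on the event where all these bounds hold.

\subsection{Transformation to a normal form}

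Put $u\equiv X-X^N$, so that $\dot x_j=v_j(x_j)+b(x_j)\cdot u$.
We introduce new phases $y_j$ and a vector $U$ by the implicit equations
\begin{align}
\label{change}
x_j=y_j+b(y_j)\cdot U,\qquad U=\langle\Phi(y)\rangle .
\end{align}
Their solvability is shown in Sec.~VI\,C.
From now on, functions inside $\langle\cdot\rangle$ are evaluated at $y_j$, and
\[
Y=(U,V,P)\equiv\langle f\rangle,\qquad q\equiv u-\dot U .
\]
Differentiation of Eq.~(\ref{change}) gives
$(1+b'\cdot U)\dot y=v(x)+\{b(x)-b(y)\}\cdot u+b(y)\cdot q$.
By Taylor expansion,
\begin{align}
\label{y}
\dot y=v+\kappa\cdot U+r,\qquad r=\frac{b\cdot q}{1+b'\cdot U}+r_2+O_3,
\end{align}
where $r_2$ is given by Eq.~(\ref{r2}), and $O_3$ denotes terms that are $\lesssim|U|^2(|U|+|u|)$.
The gain is that $\kappa$, unlike $b$, is small at the bottleneck $x_c$ of an oscillator near the threshold.

Let $J$ be $N^{-1}$ times the sum of $m(x_j)-\overline m_j$ over the marginal oscillators.
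Equations (\ref{sample}), (\ref{change}), and (\ref{y}) yield
\begin{align}
\label{u}
u&=V+\langle m'b\tp\rangle U+\tfrac12\langle m''(b\cdot U)^2\rangle+J+O_3,\\
\dot U&=V+\langle\Phi'\kappa\tp\rangle U+\langle\Phi'r\rangle .
\end{align}
Since $(v\Phi')'=m'$, we have $m'b\tp-\Phi'\kappa\tp=\cL\beta$.
Subtracting the two equations, we obtain
\begin{align}
\label{q}
\Bigl(\Id+\Bigl\langle\frac\beta{1+b'\cdot U}\Bigr\rangle\Bigr)q
=PU+\bigl\langle\tfrac12m''(b\cdot U)^2-\Phi'r_2\bigr\rangle+J+O_3 .
\end{align}
Apart from $J$, the right-hand side contains no term linear in the fluctuations.

\subsection{The self-consistent equation and its remainder}

Let $\xi(t)$ be $N^{-1}$ times the sum of $f_j(\varphi_j+\nu_jt)$ over the fast oscillators, with $f_j$ regarded as a function of the angle.
Let $\Gamma_N(t)$ be $N^{-1}$ times the sum of $\Gamma(t;\omega_j)$ over the fast and the nonmarginal entrained oscillators.
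Define $\Lambda_N$ in the same way with $b$ in place of $\kappa$.
The goal of this subsection is to show that, on $[0,T]$,
\begin{align}
\label{sc}
&Y=\xi+\Gamma_N*U-\Lambda_NU(0)+E,\qquad\|E\|\prec\zeta,\\
\label{aux}
&\|\langle F\rangle-\langle\overline F\rangle\|\prec\eta,\qquad\int_0^T|J|\,dt\prec1/N .
\end{align}
Here $*$ is convolution over $[0,t]$, and $F$ is any of the finitely many functions of order $-1$ that we use.

\textit{The linear solution.}
For nonentrained and entrained oscillators, respectively,
\begin{align}
\label{kernel}
\Gamma(t;\omega)=\sum_nin\,f_nZ_{-n}\tp e^{in\nu t},\qquad
\Gamma(t;\omega)=f'(x_*)\kappa(x_*)\tp e^{-\nu t}.
\end{align}
The coefficients are $\lesssim n^{-2}$ and $\lesssim1$.
For $\Lambda_N$, they are $\lesssim\nu^{-1}|n|^{-3}$ and $\lesssim\nu^{-1}$.
Hence $\|\Gamma_N\|+\|\Lambda_N\|\lesssim1$ by Eqs.~(\ref{count}) and (\ref{modulated}).

By Appendix A, $M_N(s)\equiv(\Id-\hat\Gamma_N(s)\Pi)^{-1}$ is uniformly bounded for $\mathrm{Re}\,s\ge1/T$.
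Plancherel's theorem with the weight $e^{-t/T}$ shows that the corresponding causal operator $M_N$ is uniformly bounded on $L^2(0,t)$ for $t\le T$.
Put $Y_1\equiv M_N\xi$ and $U_1\equiv\Pi Y_1$.

For deterministic $k$, Eq.~(\ref{fourier}) and the dual form of Eq.~(\ref{sieve}) give
\[
\sum_{j\ \rm fast}\sup_\varphi\Bigl|\int k\cdot f_j(\varphi+\nu_jt)\,dt\Bigr|^2\lesssim N\|k\|_2^2 .
\]
We apply this to $M_N^*k$ and use Hoeffding's inequality. Since also $Y_1=\xi+\Gamma_N*U_1$, we find
\begin{align}
\label{linear}
\Bigl|\int_0^Tk\cdot Y_1\,dt\Bigr|\lesssim N^{-1/2}\|k\|_2,\qquad\sup|Y_1|\lesssim N^{-1/2}.
\end{align}
Similarly, by Eq.~(\ref{count}), $\langle F\rangle-\langle\overline F\rangle$ is $\lesssim N^{-1/2}$ pointwise when it is evaluated on the unperturbed orbits.

\textit{The continuity argument.}
At fixed $x$, the Jacobian of $U-\langle\Phi\rangle$ with respect to $U$ is the matrix on the left of Eq.~(\ref{q}).
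At $t=0$, it is $A^{-1}+o(1)$ throughout the ball $|U|\le N^{-1/2+\varepsilon}$, because $\langle\sup|\beta'|\rangle\lesssim1$.
The contraction principle gives a solution of Eq.~(\ref{change}) with $|Y(0)|\lesssim N^{-1/2}$.
The implicit function theorem continues it as long as
\begin{align}
\label{boot}
|Y|\le N^{-1/2+\varepsilon},\quad\|Y-Y_1\|_2\le N^{-1/2+\varepsilon},\quad
|\langle\beta\rangle-\langle\overline\beta\rangle|\le1/\log N,\quad|y_j-x_{*j}|\le c_0\nu_j .
\end{align}
The last condition refers to the nonmarginal entrained oscillators.
We prove Eqs.~(\ref{sc}) and (\ref{aux}) on the maximal interval $[0,t_*]\subset[0,T]$ where Eq.~(\ref{boot}) holds, and then show that $t_*=T$.

On this interval, $|J|\lesssim\nu_0^2\prec1/N$.
Equations (\ref{u}), (\ref{q}), and (\ref{y}) give the first three of the bounds
\begin{align}
\label{apriori}
|u|\prec N^{-1/2},\quad|q|\prec\frac1N,\quad|r|\prec\frac1N,\qquad
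\Bigl|\int_IUe^{i\lambda t}dt\Bigr|\prec N^{-1/2}|I|^{1/2}\quad(|\lambda|\le N^2).
\end{align}
The last follows from Eq.~(\ref{linear}) for $U_1$ and from the Cauchy--Schwarz inequality for $U-U_1$.

\textit{Marginal oscillators.}
Put $\varrho\equiv|y-x_c|+1/T$.
We have $|\kappa|\le C\varrho$, $|U|\ll1/T$, and $\delta_\omega+|r|\ll T^{-2}$.
Reversing the orientation if $x_c$ is the minimum of $H$, we obtain
\[
\varrho^2/C-CT^{-2}\le\dot y\le C\varrho^2 .
\]
In particular, $|\dot y|\le C\varrho^2$.
A full turn thus takes a time of order at least $T$, and only $O(1)$ turns occur.
Dividing the lower bound by $\varrho$ and integrating gives $\int\varrho\,dt\le C\log T$.
Since $|m(x)-\overline m|\lesssim\varrho$, we conclude that $\int|J|dt\lesssim\nu_0^2\prec1/N$.

\textit{Entrained oscillators.}
Put $z=y-x_*$.
Then $zv\le-\nu z^2/2$ and $|\kappa|\lesssim\nu$, so
\begin{align}
\label{locked}
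|z|\lesssim\sup|U|+T\sup|r|\lesssim N^{-1/2+\varepsilon}\ll\nu_0 .
\end{align}
Consequently, $\dot z=-\nu z+\kappa(x_*)\cdot U+O_\prec(1/N)$ and $z(0)=-b(x_*)\cdot U(0)+O_\prec(1/N)$.
Thus $f(y)$ differs from its linear response by $O_\prec(1/(N\nu^2))$.
By Eq.~(\ref{count}), the contribution to $\|E\|$ is $\prec T^{1/2}/N\le\zeta$.
Also $|F(y)-F(x_*)|\prec N^{-1/2}\nu^{-2}$, which contributes $O_\prec(\eta)$ to Eq.~(\ref{aux}).

\textit{Angles of the nonentrained oscillators.}
Write $\varphi(y_j(t))=\varphi_j+\nu_jt+\alpha_j(t)$.
Equations (\ref{change}) and (\ref{y}) give
\[
\dot\alpha=Z(\varphi_j+\nu t+\alpha)\cdot U+O_\prec\Bigl(\frac1{N\nu}\Bigr),\qquad
\alpha(0)=-\frac{\nu b}v(x_j(0))\cdot U(0)+O_\prec\Bigl(\frac1{N\nu^2}\Bigr).
\]
Let $\alpha^{\rm lin}$ solve these equations without the error terms and without $\alpha$ in the argument of $Z$.
We expand $Z$ in its Fourier series and apply Eq.~(\ref{young}) with $k=Ue^{in\nu t}$ and $z=e^{in\alpha}$.
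Equations (\ref{Z}) and (\ref{apriori}) yield
\[
[\alpha]_{1/2}\prec N^{-1/2}+\eta[\alpha]_{1/2}+T^{1/2}/(N\nu),
\]
and the middle term can be absorbed on the left.
Repeating the argument with $z=e^{in\alpha}-1$, we obtain
\begin{align}
\label{alpha}
|\alpha_j|_{\rm H}\prec a_j\equiv\eta+\frac1{N^{1/2}\nu_j},\qquad
|\alpha_j-\alpha_j^{\rm lin}|_{\rm H}\prec a_j^2+\frac{\eta^2}{\nu_j}.
\end{align}

\textit{Slow oscillators.}
We include their entire contribution to $Y$ in $E$.
On the unperturbed orbits, it is $\lesssim\nu_1N^{-1/2}$ by Hoeffding's inequality.
The change in $f_j$ caused by $\alpha_j$ is at most the variation of $f_j$ on an arc of deterministic length $O_\prec(a_j)$ centered at $\varphi_j+\nu_jt$.
The total variation of $f_j$ is $\lesssim1$.
These upper bounds are therefore independent random variables of size $O_\prec(1)$ and mean $O_\prec(a_j)$.
By Bernstein's inequality, their sum divided by $N$ is
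\[
\prec\nu_1^2\eta+\nu_1N^{-1/2}+1/N\prec\nu_1N^{-1/2}.
\]
The contribution to $\|E\|$ is thus $\prec\nu_1\eta=\zeta$.

For Eq.~(\ref{aux}), we use $|\partial_\varphi F|\lesssim1/\nu$.
The change in $\langle F\rangle$ is pointwise $\prec N^{-1}\sum_{\rm slow}a_j/\nu_j\lesssim\nu_1\eta+N^{-1/2}$, so its norm is $\prec\eta$.

\textit{Fast oscillators.}
The linearization error of $f_j$ is
\[
\sum_nf_{jn}e^{in(\varphi_j+\nu_jt)}\bigl(e^{in\alpha_j}-1-in\alpha_j^{\rm lin}\bigr).
\]
We use $|e^{in\alpha}-1-in\alpha|_{\rm H}\le Cn^2|\alpha|_{\rm H}^2$ together with Eqs.~(\ref{fourier}), (\ref{modulated}), and (\ref{alpha}).
A shell then contributes to $\|E\|$ an amount
\[
\prec\sum_{n\ne0}\nu w_n\Bigl(|n|\max_ja_j^2+\frac{\eta^2}\nu\Bigr)(1+|n|\nu)^{-l}
\lesssim\max_ja_j^2+\eta^2\lesssim\zeta .
\]
In the same way, its contribution to the change in $\langle F\rangle$ has norm $\prec\nu^{1/2}\max_ja_j\lesssim\eta$.
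This completes the proof of Eq.~(\ref{aux}).

It remains to treat $N^{-1}\sum_j\partial_\varphi f_j(\varphi_j+\nu_jt)\,\alpha_j^{\rm lin}(t)$.
This is a linear function of $U$, whose coefficients are sums of independent terms.
The expectations of these coefficients give the fast part of $\Gamma_N*U-\Lambda_NU(0)$.
The rest has the form
\[
\int_0^t\mathcal K(t,t')U(t')dt'-\mathcal K_0(t)U(0),
\]
where $\mathcal K$ is the centered version of $N^{-1}\sum_j\partial_\varphi f_j(\varphi_j+\nu_jt)Z_j(\varphi_j+\nu_jt')\tp$.
The summands of $N\mathcal K$ and $N\mathcal K_0$ are $\lesssim\nu_j^{-1}$ and $\lesssim\nu_j^{-2}$, respectively.
Hoeffding's inequality gives $|\mathcal K|\lesssim N^{-1/2}$ and $|\mathcal K_0|\lesssim N^{-1/2}/\nu_1$.
Appendix B shows that the integral operator has norm $\lesssim\eta$ on $L^2$.
These bounds do not involve $U$, so they may be applied to it although it depends on the angles.
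The rest therefore has norm $\prec\eta^2+T^{1/2}/(N\nu_1)\lesssim\zeta$.
This proves Eq.~(\ref{sc}).

\textit{Extension to $[0,T]$.}
Equation (\ref{sc}) means that
\begin{align}
\label{solution}
Y=Y_1-(M_N\Lambda_N)U(0)+M_NE .
\end{align}
Hence $\|Y-Y_1\|_2\lesssim N^{-1/2}$.
Inserting this bound into Eq.~(\ref{sc}) and using $\|\Gamma_N\|_2\lesssim1$, we get $\sup|Y|\lesssim N^{-1/2}$.
Together with Eqs.~(\ref{aux}) and (\ref{locked}), this shows that all the inequalities in Eq.~(\ref{boot}) are strict at $t_*$.
Therefore, $t_*=T$.

\subsection{The time integral of the order parameter}

Define $A_N$, $\ell_N$, and $Q_N$ as in Sec.~IV, with $X^N$ and $\langle\cdot\rangle$ in place of $\hat X$ and $[\,\cdot\,]_g$.
They converge to $A$, $\ell$, and $Q$ (Appendix A).
By Eq.~(\ref{aux}), we may replace the coefficients in Eqs.~(\ref{u}) and (\ref{q}) by their stationary means, with errors $O_\prec(\eta)$.
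Expanding $R$ to second order in $u=\dot U+q$, we obtain
\begin{align}
\label{decomposition}
R(t)=R(X^N)+\ell_N\cdot\dot U+Y\tp Q_NY+O_\prec(\eta/N+|J|).
\end{align}
Since $|Y|\lesssim N^{-1/2}$ and $T\ll N^{1/2}$, this proves Eq.~(\ref{sharp}).

To estimate the contribution of $\dot U$ in the smooth window, put $W\equiv\langle\Psi\rangle-\langle\overline\Psi\rangle$.
Then
\[
\dot W=U+\langle\Psi'\kappa\tp\rangle U+\langle\Psi'r\rangle .
\]
We have $\overline{\Psi'\kappa\tp}=\overline\beta$.
This follows from Eq.~(\ref{Z}) by partial integration for nonentrained oscillators, and from $v'\Psi'=\Phi'$ at $x_*$ for entrained ones.
By Eqs.~(\ref{count}), (\ref{aux}), and (\ref{apriori}), the $L^1$ norm of $U-A_N\dot W$ is $\prec\eta^2$, and $\|W\|_2\prec\eta$.
Two integrations by parts give
\begin{align}
\int\chi(t/T)\dot U\,dt=\frac{A_N}{T^2}\int\chi''(t/T)W\,dt+O_\prec\Bigl(\frac{\eta^2}T\Bigr)
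=O_\prec\Bigl(\frac1{TN^{1/2}}+\frac1N\Bigr).
\end{align}

Next, we insert Eq.~(\ref{solution}) into the quadratic term.
The terms containing $E$ contribute $O_\prec(\eta\zeta)$ to the integral.
The function $M_N\Lambda_N$ is deterministic and has $L^2$ norm $\lesssim1$.
By Eq.~(\ref{linear}), the other terms containing $U(0)$ contribute $O_\prec(1/N)$.
Collecting the errors, we arrive at
\begin{align}
\label{reduced}
\int\chi(t/T)R\,dt=\mathrm{const}+\int\chi(t/T)\,Y_1\tp Q_NY_1\,dt
+O_\prec\Bigl(\frac1{TN^{1/2}}+\frac{T^{1/2}}{N^{1+\mu}}\Bigr).
\end{align}
Both integrals are bounded by a power of $N$ for all initial phases.
The exceptional event is therefore negligible, and the error bound also holds in mean square.

\subsection{The variance in the frequency domain}

We now show that
\begin{align}
\label{variance}
\mathrm{Var}\int\chi(t/T)\,Y_1\tp Q_NY_1\,dt=\frac{2T}{N^2}\,(c+o(1)).
\end{align}
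The variance is a quadratic form in $Q_N$, and the argument below works for every fixed symmetric matrix.
We may therefore replace $Q_N$ by $Q$.

Write $Y_1=N^{-1}\sum_{j,n}e^{in\varphi_j}Y_{jn}$, where $Y_{jn}\equiv M_N(f_{jn}e^{in\nu_jt})$.
The contributions of different oscillators are independent and centered, and each has $L^2$ norm $\lesssim T^{1/2}/N$.
Up to diagonal terms $j=j'$, whose total is $\lesssim T^2/N^3$, the variance equals $2\Sigma/N^2$ with
\begin{align}
\Sigma\equiv\frac1{N^2}\sum_{j,n}\sum_{j',n'}\Bigl|\int\chi(t/T)\,Y_{jn}^*QY_{j'n'}\,dt\Bigr|^2 .
\end{align}

Take the small exponents $\gamma$ and $\vartheta$ of Appendix A.
Put $\tilde Y_{jn}\equiv M(N^{-\gamma}+in\nu_j)f_{jn}e^{in\nu_jt}$ if $\nu_j\ge N^{-\gamma}$ and $|n|\le N^\gamma$, and $\tilde Y_{jn}\equiv0$ otherwise.
In the first case, Plancherel's theorem and Appendix A give
\[
\|Y_{jn}-\tilde Y_{jn}\|_2^2\le C|f_{jn}|^2\int\frac{|M_N(T^{-1}+i\lambda)-M(N^{-\gamma}+in\nu_j)|^2}{T^{-2}+(\lambda-n\nu_j)^2}\,d\lambda
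\lesssim|f_{jn}|^2\,TN^{-2\gamma\vartheta}.
\]
The omitted terms are controlled by $|f_{jn}|\lesssim1/|n|$ and Eq.~(\ref{count}).
Thus
\[
\frac1N\sum_{j,n}\|Y_{jn}-\tilde Y_{jn}\|_2^2\lesssim TN^{-2\gamma\vartheta}.
\]
By the dual form of Eq.~(\ref{sieve}), $N^{-1}\sum_{j,n}|\int k^*Y_{jn}dt|^2\lesssim\|k\|_2^2$ for every $k$, and likewise for $\tilde Y_{jn}$.
Replacing $Y_{jn}$ by $\tilde Y_{jn}$, one factor at a time, therefore changes $\Sigma^{1/2}$ by $o(T^{1/2})$.

After this replacement, the squared time integral produces the factor $T^2|\hat\chi(T(n\nu_j-n'\nu_{j'}))|^2$, where $\hat\chi$ is the Fourier transform of $\chi$.
Its variation in either frequency is $O(T^2)$, and $M(N^{-\gamma}+i\lambda)$ has derivative $O(N^\gamma)$ by Cauchy's estimate.
By Eq.~(\ref{comparison}), the sums can be replaced by integrals with an error of at most $T^2N^{-1/2+C\gamma}=o(T)$.
The result is
\[
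\iint\mathrm{tr}[Q\tilde S(\lambda)Q\tilde S(\lambda')]\,T^2|\hat\chi(T(\lambda-\lambda'))|^2\,\frac{d\lambda\,d\lambda'}{(2\pi)^2},
\]
where $\tilde S$ is Eq.~(\ref{S}) with the same cutoffs and the same shift of $M$.
The $n$th term of the sum in Eq.~(\ref{S}) has supremum $O(|n|^{-3})$ and integral $O(n^{-2})$.
Hence $S$ is bounded and integrable, $c<\infty$, and $\tilde S\to S$ in $L^2$ by dominated convergence.
Since $T|\hat\chi(T\lambda)|^2/2\pi$ is an approximate identity, $\Sigma/T\to c$.
This proves Eq.~(\ref{variance}).

If $\tau>1/3$, the error in Eq.~(\ref{reduced}) is $o(T^{1/2}/N)$ for small $\varepsilon$, and Eq.~(\ref{main}) follows.
If $\tau\le1/3$, the same two equations give Eq.~(\ref{short}).
The inadmissible samples are too rare to affect the sample average.

\subsection{Positivity of the prefactor}

The integrand of Eq.~(\ref{c}) is the squared Hilbert--Schmidt norm of $S^{1/2}QS^{1/2}$.
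It suffices to find, for every large $\lambda$, two vectors $Y^0$ and $Y^1$ in the range of $S(\lambda)$ with $(Y^0)^*QY^1\ne0$.

For each $n\ge1$, there are two nonentrained frequencies with $n\nu=\lambda$, one on each side of the entrained interval.
Denote their coefficients by $f_n^\pm$.
Since $g>0$, the range of $S(\lambda)$ contains all the vectors $M(i\lambda)f_n^\pm$.
For fixed $n$ and large $\lambda$, we have $\omega=\pm\lambda/n+O(1)$, $\varphi=\pm x+O(1/\lambda)$ in $C^1$, and $\beta=mb\tp/\omega+O(\lambda^{-2})$.
Let a hat denote an ordinary Fourier coefficient in $x$.
The blocks of $f_n^\pm$ are
\begin{align}
\label{large}
U=\frac V{i\lambda},\qquad V=\hat m(\pm n)+O(1/\lambda),\qquad
P=\pm in\,\widehat{mb\tp}(\pm n)+O(1/\lambda).
\end{align}
The vectors $\hat m(\pm1),\ldots,\hat m(\pm d)$ form a basis of $\mathbb C^{2d}$.

The function $\psi\equiv\ell\tp Am$ is a nonzero trigonometric polynomial with zero mean, so its degree $d'$ is at least one.
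The vector $b$ has degree exactly $d$.
For $n_*\equiv d+d'$, we therefore have
\[
\hat m(n_*)=0,\qquad\widehat{\psi b}(n_*)=\hat\psi(d')\hat b(d)\ne0 .
\]
By Eq.~(\ref{large}), we can cancel the first two blocks of $f_{n_*}^+$ by subtracting a combination of $f_1^\pm,\ldots,f_d^\pm$ with coefficients $O(1/\lambda)$.
This leaves a vector $Y^0=(0,0,P^0)$ with
\[
\ell\tp AP^0=in_*\widehat{\psi b}(n_*)\tp+O(1/\lambda)\ne0 .
\]
Since $\Pi Y^0=0$, we have $MY^0=Y^0$, so $Y^0$ lies in the range of $S(\lambda)$.
Since $\Pi M=(\Id-G)^{-1}\Pi$, this range also contains vectors $Y^1$ with an arbitrary first block $U^1$.
By Eq.~(\ref{Q}), $(Y^0)^*QY^1$ is one half of the product of the complex conjugate of $\ell\tp AP^0$ with $U^1$.
It is nonzero for a suitable $U^1$.
Consequently, $c>0$.

\section{Summary and Discussion}

We have proved that $D\simeq c/N$ in stable coherent states of the model (\ref{model}), for smooth windows of length $N^\tau$ with $1/3<\tau<1/2$.
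The diffusion coefficient itself is thus of order $N^{-2}$.
Within this class, the coupling function changes the prefactor (\ref{c}) but not the exponent.
Random and regular frequencies give the same prefactor, which agrees with the observation in Ref.~\cite{NTHA} that the randomness of the frequencies is not the main source of the long-term fluctuations.

The result has three limitations.
First, Ref.~\cite{NTHA} takes $t\to\infty$ at fixed $N$, whereas we take a joint limit from a prepared state.
We have not proved that the law persists beyond $T\sim N^{1/2}$.
Second, we keep $K$ fixed as $N\to\infty$.
The fitted exponents of Ref.~\cite{NTHA}, which exceed one, were obtained within ten percent of $K_c$.
Our analysis does not decide whether they reflect corrections to Eq.~(\ref{main}) or the different order of limits.
Third, we have verified conditions (\ref{unimodal}) and (\ref{stable}) only for the Kuramoto model and its small perturbations.
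For other couplings, they must be checked on the infinite system.

\appendix

\section{}

We call a frequency sample admissible if $\max_j|\omega_j|\le\log^2N$ and the number $N_I$ of frequencies in any interval $I$ satisfies
\begin{align}
\label{admissible}
\Bigl|\frac{N_I}N-\int_Ig\,d\omega\Bigr|\le N^{-1/2}\log^2N,\qquad N_I\le(N|I|+1)\log^2N .
\end{align}
The quantiles are admissible for large $N$.
Independent samples are admissible except with probability smaller than any power of $N$.
This follows from the tail bound on $g$, the Dvoretzky--Kiefer--Wolfowitz inequality, and Chernoff's bound on cells of length $1/N$.

The factors hidden in the single-oscillator estimates of Sec.~VI\,A are powers of $2+|\omega|+|\log\delta_\omega|$, uniformly for $X$ near $\hat X$.
They are harmless in integrals against $g$.

\textit{The transfer function.}
By Eq.~(\ref{Z}) and partial integration, $\overline{(e^{t\cL}\Phi)'\kappa\tp}=\overline{(e^{t\cL}m)'b\tp}$ for nonentrained oscillators.
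For entrained ones, the same identity follows from $v'\Phi'=m'$ at $x_*$.
Hence $\Pi\hat\Gamma=G$.
Letting $s\downarrow0$ in the Laplace transform of Eq.~(\ref{kernel}), with domination by $1/\nu$, gives $G(0)=-[\overline\beta]_g$.

The entrained part of $\hat\Gamma$ is bounded and H\"older continuous for $\mathrm{Re}\,s\ge0$.
Indeed, $|(s+\nu)^{-1}-(s'+\nu)^{-1}|\le C|s-s'|^{1/2}\nu^{-3/2}$, and $\nu^{-3/2}$ is integrable in $\omega$.

The nonentrained part is the Cauchy integral
\[
\int\frac{d\lambda}{s-i\lambda}\sum_{n\ne0,\pm}\frac1{|n|}\,p_n^\pm(\lambda/n),\qquad
p_n^\pm(\nu)\equiv in\,f_nZ_{-n}\tp\,g\,\Bigl|\frac{d\omega}{d\nu}\Bigr|,
\]
where $\pm$ labels the two sides and $p_n^\pm(\nu)=0$ for $\nu\le0$.
Equation (\ref{fourier}) gives $|p_n^\pm|\le Cn^{-2}\nu^{1/2}e^{-\nu/C}$.
Differentiation of the defining integrals gives $|dp_n^\pm/d\nu|\le C|n|^C\nu^{-C}$.
We interpolate between these bounds when two arguments are within a factor of two, and use the first bound otherwise.
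For some $\vartheta\in(0,1/2)$, the H\"older seminorm of $p_n^\pm$ of exponent $\vartheta$ is then $O(1/|n|)$.
The density of the Cauchy integral is thus integrable and uniformly H\"older continuous.

By the Plemelj--Privalov theorem, $\hat\Gamma$ is bounded and uniformly $\vartheta$-H\"older continuous on $\mathrm{Re}\,s\ge0$, and it vanishes at infinity.
Under Eq.~(\ref{stable}), $M$ is also bounded and uniformly $\vartheta$-H\"older continuous there.

\textit{Existence of $X^N$.}
Average $v\Phi'=m-\overline m$ over the stationary distribution of a perturbed field $v+\delta v$, for which $(v+\delta v)\Phi'$ has zero mean.
This gives $\partial_X\overline m=-\overline\beta$ and $\partial_\omega\overline m=-\overline{\Phi'}$.
At the thresholds, $\overline m$ is continuous, and these derivatives are $O(\delta_\omega^{-1/2})$ up to logarithms.
At infinity, $\overline{\Phi'}=O(\omega^{-2})$.
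Hence $[\overline m]_g$ is $C^1$ in $X$, with derivative $G(0)$ at $\hat X$, and $\overline m$ has bounded variation in $\omega$.

By Eq.~(\ref{admissible}), $N^{-1}\sum_j\overline m_j-[\overline m]_g=O(N^{-1/2}\log^2N)$ uniformly in $X$ near $\hat X$.
The continuous map $X\mapsto X+A(N^{-1}\sum_j\overline m_j-X)$ therefore sends the ball in Eq.~(\ref{sample}) into itself.
Brouwer's theorem yields $X^N$.

\textit{Comparison of sums and integrals.}
Choose $\gamma>0$ small in terms of $\tau$.
Consider the region $\nu\ge N^{-\gamma}$, $|n|\le N^\gamma$, $|\omega|\le\log^2N$.
There, $\nu$, $f_n$, $Z_n$, the stationary means, and their first derivatives in $\omega$ and $X$ are at most $N^{C\gamma}$.
On each nonentrained side, $\nu$ is monotone and $|d\omega/d\nu|\le C\nu$.
Let $z$ be a product of such coefficients, and let $k$ have total variation $\mathrm{TV}(k)$.
Summation by parts with Eqs.~(\ref{sample}) and (\ref{admissible}) gives
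\begin{align}
\label{comparison}
\Bigl|\frac1N\sum_jz(\omega_j)k(n\nu_j)-\int z\,k(n\nu)\,g\,d\omega\Bigr|
\le N^{-1/2+C\gamma}\bigl(\sup|k|+\mathrm{TV}(k)\bigr).
\end{align}
Here the sum is evaluated at $X^N$ and the integral at $\hat X$, both over nonentrained frequencies with $\nu\ge N^{-\gamma}$.
For entrained frequencies, the same bound holds with $k=1$, and $(s+\nu)^{-1}$ may be included in $z$.

The means in Eq.~(\ref{Q}) and the entrained terms of $\hat\Gamma_N$ are $\lesssim1/\nu$.
The region $\nu<N^{-\gamma}$ thus contributes $\lesssim N^{-\gamma}$ to their sums and integrals.
In particular, $A_N\to A$ and $Q_N\to Q$.

For the nonentrained terms of $\hat\Gamma_N$, we take $k(\lambda)=(s-i\lambda)^{-1}$, whose variation is $O(T)$ for $\mathrm{Re}\,s\ge1/T$.
The counting bound at the beginning of Appendix B gives $N^{-1}\sum_j|s-in\nu_j|^{-1}\lesssim w_n^2$ on a shell.
Since the coefficients are $\lesssim n^{-2}$, the terms with $\nu<N^{-\gamma}$ or $|n|>N^\gamma$ contribute $\lesssim N^{-\gamma}$.
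The same holds for the integral.
Therefore,
\begin{align}
\sup_{\mathrm{Re}\,s\ge1/T}|\hat\Gamma_N(s)-\hat\Gamma(s)|\lesssim N^{-\gamma}+TN^{-1/2+C\gamma}\lesssim N^{-\gamma},
\end{align}
and $M_N-M$ satisfies the same bound.

\section{}

\textit{Proof of Eq.~(\ref{sieve}).}
This is a form of the large sieve inequality \cite{Montgomery}.
By Eq.~(\ref{admissible}) and $|d\omega/d\nu|\le C\nu$, the number of oscillators in a shell with $n\nu_j$ in a given interval of length $1/T$ is $\lesssim N\nu/(|n|T)+1$.
This is at most $Nw_n^2/T$, because $\eta\le\nu_1$.
Bound the indicator of $[0,T]$ by $e^{1-t^2/T^2}$.
The resulting Gram matrix has entries $CT\exp\{-T^2n^2(\nu_j-\nu_{j'})^2/4\}$.
Its row sums, and hence its norm, are $\lesssim Nw_n^2$.

\textit{Proof of Eqs.~(\ref{modulated}) and (\ref{young}).}
We use dyadic subdivision, as in the theory of Young integrals \cite{Young}.
Approximate $z$ on an interval $I$ by step functions on $2^l$ equal pieces.
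The difference of two successive approximations is constant on each piece, and its modulus is at most $C[z]_{1/2}(|I|2^{-l})^{1/2}$.

For Eq.~(\ref{young}), each level contributes at most $Ck_0|I|[z]_{1/2}$.
For Eq.~(\ref{modulated}), we apply Eq.~(\ref{sieve}) on each piece and add the $2^l$ squared norms.
Since a shell has $\lesssim N\nu^2$ members, each level contributes $\lesssim\nu w_n\max_j|z_j|_{\rm H}$.
In both cases, the remainder is negligible after $O(\log N)$ levels.
The supremum bound in Eq.~(\ref{modulated}) follows from $\nu^2\le\nu w_n$.

\textit{The norm of $\mathcal K$.}
We use the following inequality \cite{Tropp}.
If $B_j$ are fixed $d_1\times d_2$ matrices and $\epsilon_j$ are independent symmetric random signs, then
\[
\Pr\Bigl(\Bigl\|\sum_j\epsilon_jB_j\Bigr\|_{\rm op}\ge x\Bigr)\le(d_1+d_2)e^{-x^2/2\sigma^2},\qquad
\sigma^2=\max\Bigl\{\Bigl\|\sum_jB_jB_j^*\Bigr\|_{\rm op},\Bigl\|\sum_jB_j^*B_j\Bigr\|_{\rm op}\Bigr\}.
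\]
Fix a shell and a matrix entry of $\mathcal K$.
Let $k_j(t)$ and $\tilde k_j(t)$ be the corresponding components of $\partial_\varphi f_j$ and $Z_j$ at $\varphi_j+\nu_jt$.
Let $B_j=k_j\otimes\tilde k_j$ be the rank-one operator on $L^2(0,T)$.
For fixed angles, these operators act between spaces of dimension at most $N$.

Since $\nu T\ge1$, Parseval's identity and Eq.~(\ref{fourier}) give $\|k_j\|_2^2\lesssim T/\nu$ and $\|\tilde k_j\|_2^2\lesssim T$.
Neither function has a zeroth harmonic, so Eq.~(\ref{sieve}) gives
\[
\Bigl\|\sum_jk_j\otimes k_j\Bigr\|_{\rm op}\lesssim N\Bigl(\sum_{n\ne0}w_n\max_j|nf_{jn}|\Bigr)^2\lesssim N,\qquad
\Bigl\|\sum_j\tilde k_j\otimes\tilde k_j\Bigr\|_{\rm op}\lesssim N\nu .
\]
Thus $\sigma^2\lesssim NT$ for every value of the angles.
By symmetrization, the $p$th moment of the norm of $\sum_j(B_j-\mathbb EB_j)$ is at most $2^p$ times that of $\sum_j\epsilon_jB_j$.
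Taking $p=\log^2N$, using Markov's inequality, and summing over shells, we find that the operator with kernel $\mathcal K$ on $[0,T]^2$ has norm $\lesssim\eta$.

The restriction to $t'<t$ costs only a logarithmic factor, as for triangular truncation of matrices \cite{KP}.
To see this, decompose the triangle into dyadic squares.
The squares of one size have disjoint projections on both axes, so their total operator has norm at most that of the full operator.
After $O(\log N)$ sizes, only a strip of width $1/N$ along the diagonal remains.
It is negligible by the pointwise bound on $\mathcal K$.

\end{document}
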